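\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\ra{\rightarrow}
\def\s{\sigma}
\def\CC{\mathcal{C}}
\def\CF{\mathcal{F}}
\def\CM{\mathcal{M}}
\def\CS{\mathcal{S}}
\def\gb{\mathfrak{b}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\ass{\mathrm{ass}}
\def\lann{\mathrm{l.ann}}
\def\Min{\mathrm{Min}}
\def\supp{\mathrm{supp}}
\def\rk{\mathrm{rk}}

\begin{document}

\title{Criteria for a ring to have a von Neumann regular left quotient ring
with Artinian primitive factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavula's First Criterion recognizes the left orders in semisimple rings from
the set $\CM$ of maximal left denominator sets, which it requires to be finite.
We extend it to infinite $\CM$. Call $\CM$ {\em compact} if every left ideal
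that meets all $S\in\CM$ contains a finitely generated left ideal that does so.

\medskip

{\bf Theorem (The Main Criterion)}. {\em A ring $R$ has a von Neumann regular
left quotient ring with Artinian primitive factors iff $\CM$ is compact,
$\bigcap_{S\in\CM}\ass(S)=0$, all the rings $S^{-1}R$, $S\in\CM$, are simple
Artinian and, for all $a,b\in R$, some element of $Ra+Rb$ lies in every
$S\in\CM$ that contains $a$ or $b$. The last condition can be omitted if
$|\CM|<2^{\aleph_0}$, or if $R$ is an algebra over a field $K$ with
$\dim_KR<|K|$.}

\medskip

Both bounds are sharp. The first three conditions alone hold iff $R[t]$ has such
a quotient ring. These results come from a local-global theorem in which the
localizations need not be simple either. It also yields a characterization of
the left orders in left Artinian rings.

\begin{center}{\bf Contents}\end{center}
\begin{enumerate}
\item Introduction.
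\item Preliminaries.
\item The primes attached to a compact family.
\item The Local-Global Theorem (via families of left denominator sets).
\item The Main Criterion (via the maximal left denominator sets).
\item The Polynomial Criterion.
\item Finite families and left Artinian left quotient rings.
\item Examples and sharpness.
\end{enumerate}
\end{abstract}

\section{Introduction}

All rings are nonzero and have $1$. For a ring $R$, we write:
\begin{itemize}
\item $\CC$ for the set of regular elements (non-zero-divisors) of $R$, and
$Q=Q(R)=\CC^{-1}R$ for the classical left quotient ring, when it exists;
\item $\Min(R)$ for the set of minimal primes, and $\CC(\gp)$ for the set of
elements that are regular modulo an ideal $\gp$;
\item $\lann(a)$ for the left annihilator of $a\in R$, and
$(I:a):=\{r\in R\,|\,ra\in I\}$ for a left ideal $I$;
\item $\s_S:R\ra S^{-1}R$ for the localization at a left denominator set $S$,
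and $\ass(S)$ for its kernel;
\item $\CM=\CM(R)$ for the set of maximal left denominator sets, which is never
empty \cite{Bav-largest}.
\end{itemize}

{\bf Criteria without finiteness}. Goldie \cite{Goldie} described the left
orders in semisimple rings by chain conditions. Bavula described them by their
localizations.

\begin{theorem}\label{First}
{\bf (The First Criterion, \cite[Theorem 3.1]{Bav-criteria})} The ring $Q$
exists and is semisimple precisely when $|\CM|<\infty$,
$\bigcap_{S\in\CM}\ass(S)=0$ and all the rings $S^{-1}R$, $S\in\CM$, are simple
Artinian.
\end{theorem}

Its proof constructs, for each $S\in\CM$, an element of $S$ that vanishes in all
the other maximal localizations, and adds these elements together. When $\CM$ is
infinite there may be no such elements at all, as in an atomless Boolean ring.
We show that the criterion nevertheless extends, with compactness in place of
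finiteness.

\medskip

{\it Definition}. Let $\CS$ be a non-empty family of left denominator sets of
$R$, and let $\CF(\CS)$ be the set of left ideals that meet every $S\in\CS$. The
family $\CS$ is {\em faithful} if $\bigcap_{S\in\CS}\ass(S)=0$. It is
{\em compact} if every member of $\CF(\CS)$ contains a finitely generated member
of $\CF(\CS)$.

\medskip

Finite families are compact. For a commutative ring, $\CM$ is compact iff
$\Min(R)$ is compact in the Zariski topology. Following \cite{Gardner}, a von
Neumann regular ring whose left primitive factor rings are Artinian is called
{\em PA-regular}. Semisimple rings, and more generally von Neumann regular rings
of bounded index of nilpotence, are PA-regular \cite[Chapter 7]{Goodearl}.

\begin{itemize}
\item ({\bf Theorem \ref{Main}, The Main Criterion}) {\em The ring $Q$ exists
and is PA-regular iff $\CM$ is compact and faithful, all the rings $S^{-1}R$,
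$S\in\CM$, are simple Artinian, and

{\rm (U)} for all $a,b\in R$, some element of $Ra+Rb$ lies in every $S\in\CM$
that contains $a$ or $b$.

Condition {\rm (U)} follows from the others if $|\CM|<2^{\aleph_0}$, or if $R$
is an algebra over a field $K$ with $\dim_KR<|K|$.}
\end{itemize}

Theorem \ref{First} is the case $|\CM|<\infty$. For rings with countable $\CM$,
and for countably generated complex algebras, one just replaces `finite' by
`compact' and `semisimple' by `PA-regular' in Theorem \ref{First}. Neither
inequality can be weakened (Section \ref{EX}). For an arbitrary ring, the
conditions other than (U) also have an exact meaning.

\begin{itemize}
\item ({\bf Theorem \ref{Poly}, The Polynomial Criterion}) {\em The ring $R[t]$
has a PA-regular left quotient ring iff $\CM(R)$ is compact and faithful and all
the rings $S^{-1}R$, $S\in\CM(R)$, are simple Artinian.}
\end{itemize}

{\bf Criteria without simplicity}. A ring $A$ is {\em strongly $\pi$-regular} if
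for each $a\in A$ there is $k\geq1$ with $a^k\in Aa^{k+1}$. We call $A$
{\em $\pi$-Artinian} if, in addition, its left primitive factor rings are
Artinian. Examples are left Artinian rings, local rings with nil radical and
commutative rings of Krull dimension zero. Both criteria above are deduced from
a theorem about this larger class.

\begin{itemize}
\item ({\bf Theorem \ref{LG}, The Local-Global Theorem}) {\em Let $R$ have a
compact faithful family of left denominator sets with $\pi$-Artinian
localizations. Then $Q$ exists and is $\pi$-Artinian iff the analogue of
{\rm (U)} holds. This is always so if the localizations have fewer than
$2^{\aleph_0}$ primitive ideals altogether.}
\item ({\bf Theorem \ref{Fin}}) {\em The ring $Q$ exists and is left Artinian
iff $R$ has a finite faithful family of left denominator sets with left Artinian
localizations.}
\end{itemize}

The last statement is the Fourth Criterion \cite[Theorem 6.2]{Bav-criteria} with
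`left Artinian' in place of both `simple Artinian' and `semisimple'.

Section \ref{PRE} collects known facts. Section \ref{PRIMES} contains the main
new step, Proposition \ref{Key}. It produces a nonzero element that is zero or
invertible at each point of a given closed set of primes, and it replaces the
construction used for Theorem \ref{First}. Sections \ref{SLG}--\ref{SFIN} prove
the four theorems, and Section \ref{EX} gives examples.

\medskip

{\bf Earlier criteria}. For {\em commutative} rings, the equivalences in the
Main and Polynomial Criteria are classical. A reduced ring $R$ has a von Neumann
regular quotient ring iff $\Min(R)$ is compact and an annihilator condition
holds, and $R[t]$ has one iff $\Min(R)$ is compact. See Henriksen and Jerison
\cite{HJ}, Quentel \cite{Quentel} and the account in \cite{Huckaba}. Compactness
and (U) are modelled on these results. In the commutative case the existence of
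$Q$ is not an issue, and all the simple localizations are fields. Here the Ore
condition has to be proved, and the localizations are matrix rings of possibly
unbounded size over arbitrary division rings.

For noncommutative rings, Szeto \cite{Szeto} extended Goldie's Theorem under the
assumption that the Pierce stalks of $R$ are semiprime Goldie and their regular
elements lift to regular elements of $R$. We assume nothing about the idempotents
of $R$. Gonchigdorzh \cite{Gon} studied orders in full direct products of simple
Artinian rings, and Hannah \cite{Hannah} studied the maximal quotient rings of
semiprime rings of bounded index. Noncommutative annihilator conditions and
compactness of $\Min(R)$ are considered in \cite{HKLR}.

Bavula's later product decompositions of $Q$ \cite{Bav-loc,Bav-weak} assume that
$\CM$ is finite, and so it is for the rings treated in \cite{Bav-Noeth}.
Theorem \ref{Fin}.(2) removes two hypotheses from the decomposition in
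\cite{Bav-weak}. The criteria for left Artinian quotient rings in
\cite{Small,Robson,Bav-Art} are phrased through the prime radical, which does not
appear in Theorem \ref{Fin}.

\section{Preliminaries}\label{PRE}

The facts in this section are known. General references are \cite{MR} and
\cite{Stenstrom}.

\medskip

{\bf Left denominator sets}. A multiplicative set $S$ (with $1\in S$ and
$0\notin S$) is a {\em left Ore set} if $Sr\cap Rs\neq\emptyset$ for all
$r\in R$ and $s\in S$. Then $\ass(S)=\{r\,|\,sr=0$ for some $s\in S\}$ is an
ideal. A left Ore set is a {\em left denominator set} if
$\lann(s)\subseteq\ass(S)$ for all $s\in S$. We recognize such sets by the
following part of Ore's theorem \cite[Chapter II]{Stenstrom}.

\begin{lemma}\label{Rec}
Let $\varphi:R\ra A$ be a ring homomorphism and $S\subseteq R$ a multiplicative
set. Suppose that $\varphi(S)$ consists of units, each element of $A$ has the
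form $\varphi(s)^{-1}\varphi(r)$ with $s\in S$, and $\lann(r)$ meets $S$ for all
$r\in\ker\varphi$. Then $S$ is a left denominator set, $\ass(S)=\ker\varphi$ and
$S^{-1}R\simeq A$.
\end{lemma}

A left ideal meets a left denominator set $S$ iff its image generates $S^{-1}R$
as a left ideal. So the {\em saturation} of $S$, that is, the preimage in $R$ of
the group of units of $S^{-1}R$, is a left denominator set that has the same
localization and meets the same left ideals. By the Ore condition, if
$I,I'\in\CF(\CS)$ and $r\in R$ then
\begin{equation}\label{filter}
I\cap I'\in\CF(\CS)\quad\text{and}\quad(I:r)\in\CF(\CS).
\end{equation}

{\bf Pure ideals}. An ideal $\gb$ is {\em pure} if $\lann(q)$ meets $1+\gb$ for
all $q\in\gb$. A sum of two pure ideals is pure. Every ideal of a von Neumann
regular ring is pure.

\begin{lemma}\label{Pure}
Suppose that $Q$ exists and $\gb$ is a proper pure ideal of $Q$. The set $S_\gb$
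of elements of $R$ that are invertible in $Q/\gb$ is a left denominator set with
$\CC\subseteq S_\gb$, $\ass(S_\gb)=R\cap\gb$ and $S_\gb^{-1}R\simeq Q/\gb$.
\end{lemma}

{\it Proof}. Clearly $\CC\subseteq S_\gb$. For $r\in R\cap\gb$, choose
$y\in1+\gb$ with $yr=0$ and $c\in\CC$ with $cy\in R$. Then
$cy\in S_\gb\cap\lann(r)$, and Lemma \ref{Rec} applies. $\Box$

\medskip

{\bf Prime left Goldie rings}. We use the following results, see
\cite[Sections 2.3, 3.1 and 3.2]{MR}. A ring $A$ is prime left Goldie iff $Q(A)$
exists and is a matrix ring $M_n(D)$ over a division ring. Any simple Artinian
left localization of $A$ at a set of regular elements equals $Q(A)$. In such a
ring $A$:
\begin{itemize}
\item[(G1)] a left ideal is essential iff it contains a regular element; nonzero
ideals are essential; an element with zero left annihilator is regular;
\item[(G2)] no nonzero one-sided ideal is nil;
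\item[(G3)] there is an element $b$ with $b^n=0\neq b^{n-1}$.
\end{itemize}
Statement (G3) follows from the Faith--Utumi Theorem: for suitable matrix units,
$A$ contains $M_n(D_0)$ for a left order $D_0$ in $D$ (possibly without $1$), and
we take $b=\gamma\sum_ie_{i,i+1}$ with $0\neq\gamma\in D_0$.

\begin{lemma}\label{Gol}
Let $A$ be a prime left Goldie ring.
\begin{enumerate}
\item If $L$ is an essential left ideal and $f\in A$ then $f+L$ contains a
regular element.
\item Every left Ore set $T$ of $A$ consists of regular elements.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $B=Q(A)$ and choose $h\in f+L$ with $\lann_B(h)$ minimal. If
$h$ is not regular, there are nonzero $u\in A$ and $l\in L$ with $uh=0$ and
$Bl\cap Bh=0$. Choose $r\in A$ with $url\neq0$. Then $\lann_B(h+rl)$ is contained
in $\lann_B(h)$ and does not contain $u$, a contradiction.

2. The ideal $\ass(T)$ contains no regular element, so it is zero by (G1). Let
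$s\in T$ and $rs=0$. Choose $k$ with $\lann(s^k)=\lann(s^{k+1})$ and write
$s'r=r's^k$ with $s'\in T$. Then $r's^{k+1}=0$, so $s'r=0$ and $r=0$. Now apply
(G1). $\Box$

\begin{theorem}\label{FS}
{\rm (Fisher and Snider, \cite{FS})} A ring is von Neumann regular iff it is
semiprime, the union of every chain of its semiprime ideals is semiprime, and its
prime factor rings are von Neumann regular.
\end{theorem}

\section{The primes attached to a compact family}\label{PRIMES}

This section leads to Proposition \ref{Key}. Throughout it, $\CS$ is a compact
family such that all the rings $S^{-1}R$, $S\in\CS$, are $\pi$-Artinian, and
$\CF=\CF(\CS)$. Put
$$X=X(\CS):=\{\s_S^{-1}(P)\,|\,S\in\CS,\ P\text{ is a left primitive ideal of }
S^{-1}R\}.$$
Let $\gp=\s_S^{-1}(P)\in X$. By Lemma \ref{Rec}, the simple Artinian ring
$S^{-1}R/P$ is a left localization of its subring $R/\gp$. So $R/\gp$ is prime
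left Goldie and
$$Q_\gp:=Q(R/\gp)\simeq S^{-1}R/P\simeq M_{n(\gp)}(D_\gp)$$
for a division ring $D_\gp$. Let $a_\gp$ be the image of $a\in R$ in $Q_\gp$.

A left ideal $I$ is {\em full at} $\gp$ if $Q_\gp I=Q_\gp$, equivalently, if $I$
meets $\CC(\gp)$. By (G1), an ideal is full at $\gp$ iff it is not contained in
$\gp$. A left ideal is {\em full on} $Y\subseteq X$, and an element is
{\em invertible on} $Y$, if it is so at each point of $Y$.

We give $X$ the Zariski topology, whose closed sets are
$V(J)=\{\gp\in X\,|\,J\subseteq\gp\}$ for ideals $J$. It is a $T_0$-space. Put
$J(Y):=\bigcap_{\gp\in Y}\gp$, with $J(\emptyset)=R$.

\begin{lemma}\label{Basic}
\begin{enumerate}
\item A left ideal belongs to $\CF$ iff it is full on $X$.
\item If the union of a chain of left ideals belongs to $\CF$ then so does a
member of the chain.
\item If a left ideal $I$ is full on the intersection of a chain of closed sets
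$Y_\alpha$ then it is full on some $Y_\alpha$. In particular, a chain of
non-empty closed sets has non-empty intersection.
\item Let $a\in R$. For all large $k$, $Ra+\lann(a^k)\in\CF$. For such $k$, if
$a_\gp$ is nilpotent and $a_\gp^m\neq0$ (where $m\geq0$) then
$\lann(a^k)a^m\not\subseteq\gp$.
\item The sets $X_m:=\{\gp\in X\,|\,n(\gp)\leq m\}$ are closed.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. If $I$ meets $S$ then $I$ is full at each $\s_S^{-1}(P)$. If $I$
misses $S$ then $\s_S(I)$ lies in a maximal left ideal of $S^{-1}R$. This left
ideal contains a left primitive ideal $P$, and $I$ is not full at $\s_S^{-1}(P)$.

2. This is immediate from compactness.

3. The left ideal $\bigcup_\alpha(I+J(Y_\alpha))$ is full on $X$. By statements 1
and 2, some $I+J(Y_\alpha)$ is full on $X$, so $I$ is full on $Y_\alpha$. For the
last assertion take $I=0$.

4. Let $S\in\CS$. In $S^{-1}R$ we have $a^k=s^{-1}ra^{k+1}$ for some $k$,
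$s\in S$ and $r\in R$. So $s'(s-ra)a^k=0$ for some $s'\in S$, and
$s's\in Ra+\lann(a^k)$. Hence $\bigcup_k(Ra+\lann(a^k))\in\CF$, and statement 2
gives the first assertion. Suppose that $\lann(a^k)a^m\subseteq\gp$. Multiplying
$Q_\gp=Q_\gp a+Q_\gp\lann(a^k)$ by $a^m$ on the right gives
$Q_\gp a^m=Q_\gp a^{m+1}$. If $a_\gp$ is nilpotent, this forces $a_\gp^m=0$.

5. Let $\gq\in X\setminus X_m$. By (G3), there is $a\in R$ with $a_\gq$ nilpotent
and $a_\gq^m\neq0$. Take $k\geq m$ as in statement 4, so that
$\lann(a^k)a^m\not\subseteq\gq$. For $\gp\in X_m$, the matrices $a_\gp^k$ and
$a_\gp^m$ have the same left annihilator. So $\lann(a^k)a^m\subseteq J(X_m)$, and
$\gq\notin V(J(X_m))$. $\Box$

\begin{proposition}\label{Key}
Let $Y\subseteq X$ be closed, $\Omega$ be a non-empty open subset of $Y$ and
$I\in\CF$. There are $g\in I$ and a non-empty set $W\subseteq\Omega$, open and
closed in $Y$, such that $g$ is invertible on $W$, $g_\gq=0$ for all
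$\gq\in Y\setminus W$, and the function $\gq\mapsto n(\gq)$ is constant on $W$.
\end{proposition}

Step 1 below adapts Kaplansky's argument for finding homogeneous ideals in
PA-regular rings (see \cite[Chapter 6]{Goodearl}), with annihilators in place of
idempotents.

\medskip

{\it Proof}. Here `open' means open in $Y$. For $a\in R$, the set
$\supp(a):=\{\gq\in Y\,|\,a_\gq\neq0\}$ is open.

{\em Step 1: The function $n(\cdot)$ is constant on some non-empty open subset of
$\Omega$}. Suppose that it is unbounded on every such subset. We construct
$a_0,a_1,\ldots\in R$ with $\emptyset\neq\supp(a_m)\subseteq\Omega$ such that,
for $m\geq1$, $a_m\in a_{m-1}R$ and $\lann(a_m)$ is full on $X_m$.

The element $a_0$ exists because $\Omega$ is open and non-empty. Given $a_{m-1}$,
choose $\gp\in\supp(a_{m-1})\setminus X_m$. As $X_m$ is closed and $\gp$ is
prime, the right ideal $a_{m-1}J(X_m)$ is not contained in $\gp$. By (G2), it
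contains an element $a$ with $a_\gp$ not nilpotent. Put $a_m=a^k$, with $k\geq1$
as in Lemma \ref{Basic}.(4). Then $\gp\in\supp(a_m)\subseteq\supp(a_{m-1})$.
Since $a$ vanishes on $X_m$, $\lann(a_m)$ is full on $X_m$.

The left ideals $\lann(a_m)$ form a chain whose union is full on $X$. By Lemma
\ref{Basic}.(1,2), some $\lann(a_m)$ is full on $X$. Then
$\supp(a_m)=\emptyset$, a contradiction.

So $n(\cdot)$ has a largest value $n$ on some non-empty open
$\Omega'\subseteq\Omega$, and it equals $n$ on the non-empty open set
$\Omega'\setminus X_{n-1}$. From now on we assume that $\Omega=Y\setminus V(J)$
for an ideal $J$ and that $n(\cdot)=n$ on $\Omega$.

{\em Step 2: Construction of $g$}. Fix $\gp\in\Omega$. By (G3), there is
$b\in R$ with $b_\gp^n=0\neq b_\gp^{n-1}$. Put $u=b^{n-1}$. By Lemma
\ref{Basic}.(4), there are $k\geq n$ and $d\in R$ with $db^k=0$ and
$du\notin\gp$. By (\ref{filter}),
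$$I':=\bigcap_{i=0}^{n-1}(I:db^i)\in\CF.$$
Both $J$ and $I'$ meet $\CC(\gp)$, hence so does $JI'$. Therefore the left ideal
$JI'du$ is not contained in $\gp$. Since $\gp$ is prime and $u\notin\gp$, there
is $r\in JI'$ with $urdu\notin\gp$. The element $z:=rd$ satisfies
$$z\in J,\qquad zb^k=0,\qquad uzu\notin\gp,\qquad zb^i\in I\quad(0\leq i<n).$$
Define
$$v:=zuzuz,\qquad g:=\sum_{i=0}^{n-1}b^ivb^i,\qquad W:=\supp(uzu).$$
Then $g\in I$, the set $W$ is open, $\gp\in W\subseteq\Omega$, and $g$ vanishes
on $Y\setminus W$.

{\em Step 3: The element $g$ is invertible on $W$}. Let $\gq\in W$. We compute in
$Q_\gq=M_n(D_\gq)$. Since $zb^{n-1}\neq0=zb^k$, we have
$\rk(b^{n-1})>\rk(b^k)$. The ranks of the powers of a matrix decrease strictly
until they become constant. So
$$n=\rk(b^0)>\rk(b)>\cdots>\rk(b^n),$$
which means that $b^n=0$ and $\rk(u)=1$. Write $u=\xi\eta$ with a column $\xi$
and a row $\eta$. The scalar $\lambda:=\eta z\xi\in D_\gq$ is nonzero, as
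$\xi\lambda\eta=uzu\neq0$. Now $v=xy$, where $x:=z\xi$ and $y:=\lambda\eta z$,
and
$$b^{n-1}x=\xi\lambda\neq0,\qquad yb^{n-1}=\lambda^2\eta\neq0.$$
Since $b^n=0$, the columns $x,bx,\ldots,b^{n-1}x$ are right linearly independent
and the rows $y,yb,\ldots,yb^{n-1}$ are left linearly independent. The matrix
$g=\sum_i(b^ix)(yb^i)$ is the product of the matrix with these columns and the
matrix with these rows. So it is invertible.

{\em Step 4: The set $W$ is closed}. Choose $l$ with $Rg+\lann(g^l)\in\CF$. The
left ideal $\lann(g^l)$ is full on $Y\setminus W$, where $g$ vanishes. By Step 3,
it is contained in each $\gq\in W$. So $W=Y\cap V(\lann(g^l)R)$. $\Box$

\begin{lemma}\label{Split}
Let $Y\subseteq X$ be closed and non-empty.
\begin{enumerate}
\item If $|Y|\geq2$ then $Y$ is a disjoint union of two non-empty closed sets.
\item If $|Y|<2^{\aleph_0}$ then $Y$ has an isolated point.
\end{enumerate}
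\end{lemma}

{\it Proof}. 1. The $T_0$-space $Y$ has a non-empty proper open subset $\Omega$.
Apply Proposition \ref{Key} with $I=R$.

2. Suppose not. Then every non-empty open and closed subset of $Y$ has at least
two points, so it splits into two such subsets by statement 1. This produces a
binary tree of non-empty closed sets. By Lemma \ref{Basic}.(3), its branches give
$2^{\aleph_0}$ disjoint non-empty subsets of $Y$, a contradiction. $\Box$

\section{The Local-Global Theorem (via families of left denominator sets)}
\label{SLG}

We now decide when the localizations at a compact faithful family come from a
$\pi$-Artinian left quotient ring. The notation of Section \ref{PRIMES} remains
in force.

\begin{theorem}\label{LG}
{\bf (The Local-Global Theorem)} Let $\CS$ be a compact faithful family of left
denominator sets of $R$ such that all the rings $S^{-1}R$, $S\in\CS$, are
$\pi$-Artinian. Then $\CC=\bigcap_{\gp\in X}\CC(\gp)$, and statements 1--3 are
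equivalent.
\begin{enumerate}
\item The ring $Q$ exists and is $\pi$-Artinian.
\item For all $a,b\in R$, some element of $Ra+Rb$ lies in every $\CC(\gp)$,
$\gp\in X$, that contains $a$ or $b$.
\item Every left ideal in $\CF$ contains a regular element.
\end{enumerate}
They are true in each of the following cases:
\begin{enumerate}
\item[(a)] $|X|<2^{\aleph_0}$;
\item[(b)] $R$ is an algebra over a field $K$ and $\dim_KR<|K|$;
\item[(c)] $R=R_0[t]$ and each $\gp\in X$ has the form $\gp_0[t]$, where
$R_0/\gp_0$ is prime left Goldie.
\end{enumerate}
When they are true, each $\s_S$ extends to a surjection $Q\ra S^{-1}R$ with pure
kernel $\gb_S$, $\bigcap_{S\in\CS}\gb_S=0$, and every maximal left ideal of $Q$
contains some $\gb_S$.
\end{theorem}

{\it Proof}. {\em Step 1: $\CC=\{c\,|\,Rc\in\CF\}=\bigcap_{\gp\in X}\CC(\gp)$,
and each $\s_S(\CC)$ consists of units}. The second equality is Lemma
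\ref{Basic}.(1). If $c\in\CC$ then $Rc\in\CF$, by Lemma \ref{Basic}.(4).
Conversely, let $Rc\in\CF$ and $S\in\CS$. In $S^{-1}R$ we have $yc=1$ and
$y^k=xy^{k+1}$ for some $x,y,k$. Multiplying the last equality by $c^k$ on the
right gives $xy=1$. So $c$ is a unit of every $S^{-1}R$. As $\CS$ is faithful,
$c\in\CC$.

{\em Step 2: Each of statement 2, (a), (b) and (c) implies statement 3}. Suppose
that $I\in\CF$ misses $\CC$. Call a closed set $Y$ {\em bad} if no element of $I$
is invertible on $Y$. By Step 1, $X$ is bad. The intersection of a chain of bad
sets is bad, by Lemma \ref{Basic}.(3) applied to the left ideals $Rf$, $f\in I$.
So there is a minimal bad set $Y$, and $Y\neq\emptyset$.

In case (a), let $\Omega=\{\gp\}$, where $\gp$ is an isolated point of $Y$ (Lemma
\ref{Split}). Otherwise let $\Omega=Y$. Take $g\in I$ and $W$ as in Proposition
\ref{Key}. The closed set $Y\setminus W$ is not bad, so some $f\in I$ is
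invertible on it. In each case we find $h\in I$ that is invertible on $Y$, which
is a contradiction.

{\em Statement 2}. Apply it to the pair $f,g$ to obtain $h\in Rf+Rg$.

{\em Case (a)}. Here $W=\{\gp\}$. By Lemma \ref{Gol}.(1), some $h\in f+Rg$ is
invertible at $\gp$. It agrees with $f$ on $Y\setminus W$.

{\em Case (b)}. We count dimensions, in the manner of Amitsur \cite{Amitsur}. The
elements $h_\lambda=f+\lambda g$, $\lambda\in K$, are invertible on
$Y\setminus W$. Suppose that none of them is invertible on $W$. Put
$\overline{R}=R/J(W)\subseteq\prod_{\gp\in W}Q_\gp$. By Lemma \ref{Basic}.(4),
$\lann(h_\lambda^k)\not\subseteq J(W)$ for large $k$. So
$x_\lambda h_\lambda=0$ for some $0\neq x_\lambda\in\overline{R}$. In the product
ring, $g$ is a unit and $x_\lambda fg^{-1}=-\lambda x_\lambda$. Eigenvectors with
distinct eigenvalues are linearly independent, so $\dim_K\overline{R}\geq|K|$.
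This is impossible, so some $h_\lambda$ is invertible on $Y$.

{\em Case (c)}. Let $n$ be the value of $n(\cdot)$ on $W$ and put
$$\delta:=n\deg_t(g),\qquad h:=g+t^{\delta+1}f.$$
This element is invertible on $Y\setminus W$. Let $\gp=\gp_0[t]\in W$. Then
$Q(R_0/\gp_0)=M_n(D)$ for a division ring $D$, and
$R/\gp\subseteq M_n(D[t])\subseteq M_n(D(t))=Q_\gp$, where $D(t):=Q(D[t])$.
Consider the module of rows $D[t]^n$ and its factor $N=D[t]^n/D[t]^ng$. The rows
of degree $<m+\deg_t(g)$ form a left $D$-space of dimension $nm+\delta$. It
contains the $nm$-dimensional space $\{wg\,|\,\deg_t(w)<m\}$. As this holds for
all $m$, $\dim_DN\leq\delta$.

Suppose that $h_\gp$ is not invertible. Then $wh=0$ for a row $w\in D[t]^n$ that
is not divisible by $t$. The class of $wf$ in $N$ is killed by $t^{\delta+1}$,
hence by $t^\delta$, since $t$ acts $D$-linearly. Write $t^\delta wf=w'g$ with
$w'\in D[t]^n$. Then $(w+tw')g=wh=0$, so $w=-tw'$, against the choice of $w$.
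Thus $h$ is invertible on $Y$.

{\em Step 3: Statement 3 implies the existence of $Q$ and the final assertions}.
For $c\in\CC$ and $r\in R$, we have $(Rc:r)\in\CF$ by Step 1 and (\ref{filter}).
So $(Rc:r)$ meets $\CC$, which is the left Ore condition. By Step 1, $\s_S$
extends to $\tau_S:Q\ra S^{-1}R$. Its kernel is
$\gb_S=\{c^{-1}a\,|\,c\in\CC,\ a\in\ass(S)\}$, and so $\bigcap_S\gb_S=0$.

Let $s\in S$. By Lemma \ref{Basic}.(4) and statement 3, $Qs+Q\,\lann(s^k)=Q$ for
some $k$. Since $\tau_S(\lann(s^k))=0$, the image of $\tau_S$ contains
$\s_S(s)^{-1}$. So $\tau_S$ is onto.

Let $q=c^{-1}a\in\gb_S$ and choose $s\in S$ with $sa=0$. Then $scq=0$ and
$\tau_S(sc)$ is a unit. As $\tau_S$ is onto, $Qsc$ meets $1+\gb_S$. So $\gb_S$ is
pure.

Let $M$ be a maximal left ideal of $Q$. By statement 3, $M\cap R$ misses some
$S\in\CS$. Suppose that $\gb_S\not\subseteq M$. Then $1-q\in M$ for some
$q\in\gb_S$. With $s$ and $c$ as above, $sc=sc(1-q)\in M\cap R$. This element
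lies in the saturation of $S$, so $M\cap R$ meets $S$, a contradiction.

{\em Step 4}: $(3\Rightarrow1)$. By Step 3, each left primitive ideal of $Q$
contains some $\gb_S$. So the left primitive factor rings of $Q$ are Artinian.
Let $q\in Q$, and suppose that $L:=Qq+\bigcup_k\lann_Q(q^k)$ lies in a maximal
left ideal $M$. Choose $\gb_S\subseteq M$. Since $Q/\gb_S$ is strongly
$\pi$-regular, $(1-xq)q^k\in\gb_S$ for some $x$ and $k$. By purity,
$y(1-xq)q^k=0$ for some $y\in1+\gb_S$. Then $y(1-xq)\in M$, so $1-xq\in M$ and
$1\in M$, a contradiction. Hence $L=Q$, which gives $q^k\in Qq^{k+1}$ for some
$k$.

{\em Step 5}: $(1\Rightarrow2)$. Choose $x,y\in Q$ and $k$ with
$(1-xa)a^k=(1-yb)b^k=0$. Then $q:=1-(1-xa)(1-yb)\in Qa+Qb$, so $cq\in Ra+Rb$ for
some $c\in\CC$. By Step 1, each map $R\ra Q_\gp$ extends to $Q$. If $a_\gp$ or
$b_\gp$ is a unit then $q$ maps to $1$, and so $cq\in\CC(\gp)$. $\Box$

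\section{The Main Criterion (via the maximal left denominator sets)}\label{SMAIN}

Here Theorem \ref{LG} is specialized to simple Artinian localizations. The result
extends the First Criterion, together with the description of $\CM$ in the Second
Criterion \cite[Theorem 4.1]{Bav-criteria}.

\begin{theorem}\label{Main}
{\bf (The Main Criterion)} For a ring $R$, statements 1 and 2 are equivalent.
\begin{enumerate}
\item The ring $Q$ exists and is PA-regular.
\item
\begin{enumerate}
\item The family $\CM$ is compact.
\item $\bigcap_{S\in\CM}\ass(S)=0$.
\item All the rings $S^{-1}R$, $S\in\CM$, are simple Artinian.
\item[{\rm (U)}] For all $a,b\in R$, some element of $Ra+Rb$ lies in every
$S\in\CM$ that contains $a$ or $b$.
\end{enumerate}
\end{enumerate}
Conditions (a)--(c) imply {\rm (U)} if $|\CM|<2^{\aleph_0}$, or if $R$ is an
algebra over a field $K$ with $\dim_KR<|K|$.

When statements 1 and 2 hold, $\CM=\{\CC(\gp)\,|\,\gp\in\Min(R)\}$ and
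$\CC=\bigcap_{S\in\CM}S$. Moreover, $S\mapsto\gb_S=Q\,\ass(S)$ is a bijection
from $\CM$ onto the set of prime ideals of $Q$, and $Q/\gb_S\simeq S^{-1}R$.
\end{theorem}

The proof uses the fact that a ring has, up to saturation, at most one compact
faithful family with simple Artinian localizations.

\begin{proposition}\label{Unique}
Let $\CS$ be a compact faithful family of left denominator sets of $R$ with
simple Artinian localizations. Then
\begin{enumerate}
\item $\Min(R)=X=\{\ass(S)\,|\,S\in\CS\}$.
\item $\CM=\{\CC(\gp)\,|\,\gp\in X\}$ is the set of saturations of the members of
$\CS$. In particular, conditions 2(a)--(c) of Theorem \ref{Main} hold, and
{\rm (U)} is statement 2 of Theorem \ref{LG}.
\end{enumerate}
\end{proposition}

{\it Proof}. By definition, $X$ consists of the ideals $\gp=\ass(S)$, and the
saturation of $S$ is $\CC(\gp)$. So
\begin{equation}\label{ann}
a\in\gp\quad\text{iff}\quad\lann(a)\text{ is full at }\gp.
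\end{equation}

1. (i) {\em The members of $X$ are incomparable}. If $\gp\subsetneq\gq$ then
$\gq$ contains some $c\in\CC(\gp)$, and $sc=0$ for some $s\in\CC(\gq)$. Then
$s\in\gp\subseteq\gq$, which is absurd.

(ii) {\em Every prime ideal $P$ of $R$ contains a member of $X$}. Consider the
closed sets $Y$ with $J(Y)\subseteq P$. The set $X$ is one of them, by
faithfulness. Let $Y$ be the intersection of a chain of such sets $Y_\alpha$, and
let $a\in J(Y)$. By (\ref{ann}) and Lemma \ref{Basic}.(3), $\lann(a)$ is full on
some $Y_\alpha$, so $a\in J(Y_\alpha)\subseteq P$. By Zorn's Lemma there is a
minimal closed set $Y$ with $J(Y)\subseteq P$. It is non-empty. Since $P$ is
prime, $Y$ is not a union of two proper closed subsets. By Lemma \ref{Split}.(1),
$Y$ is a point.

Statement 1 follows from (i) and (ii).

2. Let $T$ be a left denominator set. An ideal maximal among those missing $T$ is
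prime. By (ii), $T$ misses some $\gp\in X$. Its image in $R/\gp$ is then a left
Ore set, so $T\subseteq\CC(\gp)$ by Lemma \ref{Gol}.(2). The left denominator
sets $\CC(\gp)$, $\gp\in X$, are incomparable by (i), as $\ass(\CC(\gp))=\gp$. So
they are exactly the maximal ones. $\Box$

\medskip

{\bf Proof of Theorem \ref{Main}}. $(1\Rightarrow2)$ Let $P$ run through the left
primitive ideals of $Q$. They are pure and have zero intersection. By Lemma
\ref{Pure}, the sets $S_P$ form a faithful family $\CS$ with the simple Artinian
localizations $Q/P$. Let $I\in\CF(\CS)$. Then $QI+P=Q$ for all $P$, so $QI$ lies
in no maximal left ideal. Hence $I$ contains some $c\in\CC$, and
$Rc\in\CF(\CS)$. So $\CS$ is compact and satisfies statement 3 of Theorem
\ref{LG}. That theorem and Proposition \ref{Unique} give (a)--(c) and (U).

$(2\Rightarrow1)$ By Proposition \ref{Unique}, statement 2 of Theorem \ref{LG}
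holds for $\CS=\CM$. So $Q$ exists, and the $\gb_S$ are distinct pure maximal
ideals with zero intersection and $Q/\gb_S\simeq S^{-1}R$. By Lemma \ref{Rec},
the sets $1+\gb_S$ form a faithful family $\CS'$ of left denominator sets of $Q$,
with localizations $Q/\gb_S$. Every maximal left ideal of $Q$ contains some
$\gb_S$ and so misses $1+\gb_S$. Therefore $\CF(\CS')=\{Q\}$, and $\CS'$ is
compact. By Proposition \ref{Unique}.(1) applied to $Q$, the maximal ideals
$\gb_S$ are all the minimal primes of $Q$, hence all its primes.

Let $q\in Q$. If $q\notin\gb_S$ then $QqQ$ meets $1+\gb_S$. If $q\in\gb_S$ then
$\lann_Q(q)$ does. So $QqQ+\lann_Q(q)=Q$, and $q\in QqQq$. Thus every ideal of
$Q$ is idempotent, and every proper ideal is semiprime. The prime factor rings of
$Q$ are simple Artinian, so $Q$ is PA-regular by Theorem \ref{FS}.

The descriptions of $\CM$ and $\CC$ come from Proposition \ref{Unique} and
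Theorem \ref{LG}. Under conditions 2(a)--(c) we have $|X|=|\CM|$, so the
assertion about (U) follows from cases (a) and (b) of Theorem \ref{LG}. $\Box$

\medskip

{\it Remark}. If $\CM$ is finite then 2(a) and (U) are automatic, and the Chinese
Remainder Theorem gives $Q\simeq\prod_{S\in\CM}S^{-1}R$. Conversely, a semisimple
ring has finitely many primes. This recovers Theorem \ref{First}. Unlike the
proof in \cite{Bav-criteria}, ours uses the prime case of Goldie's Theorem.

\section{The Polynomial Criterion}\label{SPOLY}

Adjoining one central variable makes (U) unnecessary, whatever the size of $\CM$.
That polynomial extensions preserve orders in semisimple rings goes back to Small
\cite{Small}.

\begin{theorem}\label{Poly}
{\bf (The Polynomial Criterion)} For a ring $R$, statements 1--3 are equivalent.
\begin{enumerate}
\item The family $\CM(R)$ is compact and faithful, and its localizations are
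simple Artinian.
\item Some compact faithful family of left denominator sets of $R$ has simple
Artinian localizations.
\item The ring $R[t]$ has a PA-regular left quotient ring.
\end{enumerate}
\end{theorem}

{\it Proof}. $(2\Rightarrow1)$ This is Proposition \ref{Unique}.(2).

$(1\Rightarrow3)$ For $S\in\CM(R)$, write $A=S^{-1}R=M_n(D)$. Let
$S^\dagger\subseteq R[t]$ be the multiplicative set of polynomials whose leading
coefficient lies in $S$.

(i) {\em $S^\dagger$ is a left denominator set with $\ass(S^\dagger)=\ass(S)[t]$
and localization $M_n(D(t))$}. We apply Lemma \ref{Rec} to
$\varphi:R[t]\ra A[t]\subseteq M_n(D(t))$. Each element of $M_n(D(t))$ has the
form $p^{-1}h$, where $p\in D[t]$ is monic and $h\in A[t]$. An element of
$\varphi(S^\dagger)$ has invertible leading coefficient. So its left annihilator
is zero in $A[t]$, hence in $M_n(D(t))$, and it is a unit. Choose $s\in S$ that
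clears the denominators of the coefficients of $p$ and $h$. Then
$sp\in\varphi(S^\dagger)$, $sh\in\varphi(R[t])$ and $p^{-1}h=(sp)^{-1}sh$.
Finally, each element of $\ker\varphi=\ass(S)[t]$ is killed on the left by an
element of $S\subseteq S^\dagger$.

(ii) {\em The family $\{S^\dagger\}$ is compact}. For a left ideal $L$ of $R[t]$,
let $L_0$ be the left ideal of $R$ formed by $0$ and the leading coefficients of
the elements of $L$. Then $L$ meets $S^\dagger$ iff $L_0$ meets $S$. If this
holds for all $S$ then some finitely generated $\sum_iRa_i\subseteq L_0$ meets
all $S$. Polynomials in $L$ with the leading coefficients $a_i$ generate a left
ideal that meets all $S^\dagger$.

By (i), the family is faithful and case (c) of Theorem \ref{LG} applies to it. By
Proposition \ref{Unique}, the ring $R[t]$ satisfies statement 2 of Theorem
\ref{Main}.

$(3\Rightarrow2)$ By Theorem \ref{Main} and Proposition \ref{Unique}, the sets
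$\CC(P)$, $P\in\Min(R[t])$, form a compact faithful family, $\ass(\CC(P))=P$, and
$R[t]/P$ is prime left Goldie. The ideal $\gp=P\cap R$ is prime, hence so is
$\gp[t]\subseteq P$. Therefore $P=\gp[t]$. Both Goldie conditions pass from
$(R/\gp)[t]$ to $R/\gp$. For a left ideal $I$ of $R$,
\begin{equation}\label{meet}
I\text{ meets }\CC(\gp)\quad\text{iff}\quad I[t]\text{ meets }\CC(P).
\end{equation}
Indeed, $\CC(\gp)\subseteq\CC(P)$. Conversely, if $I[t]$ is essential modulo $P$
then $I$ is essential modulo $\gp$, and (G1) applies.

Let $a\in\gp$. Then $\lann_{R[t]}(a)=\lann_R(a)[t]$ meets $\CC(P)$, so
$\lann_R(a)$ meets $\CC(\gp)$. By Lemma \ref{Rec}, the sets $\CC(\gp)$ form a
faithful family of left denominator sets of $R$ with localizations $Q(R/\gp)$.
Suppose that $I$ meets all of them. By (\ref{meet}), finitely many elements of
$I[t]$ generate a left ideal that meets all $\CC(P)$. By (\ref{meet}) again,
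their coefficients generate a left ideal that meets all $\CC(\gp)$. So the family
is compact. $\Box$

\section{Finite families and left Artinian left quotient rings}\label{SFIN}

For finite families, Theorem \ref{LG} removes simplicity from the Fourth
Criterion and from the sufficiency part of the First.

\begin{theorem}\label{Fin}
Let $R$ be a ring.
\begin{enumerate}
\item The ring $Q$ exists and is left Artinian iff there are left denominator
sets $S_1,\ldots,S_m$ such that $\bigcap_i\ass(S_i)=0$ and all the rings
$S_i^{-1}R$ are left Artinian.
\item Suppose that $\CM$ is finite and faithful, and all the rings $S^{-1}R$,
$S\in\CM$, are semilocal and strongly $\pi$-regular. Then $Q$ exists and
$Q\simeq\prod_{S\in\CM}S^{-1}R$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. $(\Rightarrow)$ Take the family $\{\CC\}$.

$(\Leftarrow)$ The set $X$ is finite, so case (a) of Theorem \ref{LG} applies.
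The left $Q$-module $Q$ embeds in the Artinian module $\bigoplus_iQ/\gb_{S_i}$.

2. The localizations are $\pi$-Artinian and $X$ is finite, so Theorem \ref{LG}
applies again. Let $S,T\in\CM$, and suppose that the pure ideal
$\gb=\gb_S+\gb_T$ is proper. The left denominator set $S_\gb$ of Lemma \ref{Pure}
contains both $S$ and $T$, so $S=T$ by maximality. Thus the ideals $\gb_S$ are
pairwise comaximal, and the Chinese Remainder Theorem finishes the proof. $\Box$

\medskip

In \cite{Bav-weak}, this decomposition is obtained when the rings $S^{-1}R$ are
local with nil radical, under two further assumptions: every non-nilpotent
element of $R$ lies in a left denominator set, and $\ass(S)$ is not nil modulo
$\ass(T)$ for distinct $S,T\in\CM$. By statement 2, neither is needed.

\section{Examples and sharpness}\label{EX}

The first example shows the range of Theorem \ref{Main}, and the other two show
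its limits. For a reduced commutative ring,
$\CM=\{R\setminus\gp\,|\,\gp\in\Min(R)\}$ and $\ass(R\setminus\gp)=\gp$. So
conditions 2(b) and 2(c) of Theorem \ref{Main} hold for every such ring.

\medskip

{\bf Unbounded matrix size}. Let $R$ be the ring of sequences $(a_m)_{m\geq1}$,
$a_m\in M_{2m}(\mathbb{Z})$, for which there are $\alpha,\beta\in\mathbb{Z}$ with
$a_m=\mathrm{diag}(\alpha I_m,\beta I_m)$ for all large $m$. Then $Q$ is the
analogous ring over $\mathbb{Q}$. It is PA-regular, but it is neither biregular
nor of bounded index. The family $\CM$ is compact and countably infinite. Its
localizations are the rings $M_{2m}(\mathbb{Q})$ and two copies of $\mathbb{Q}$.

\medskip

{\bf Compactness is needed even for countable $\CM$}. Let $K$ be a field and
$R=K[x_1,x_2,\ldots]/(x_ix_j\,|\,i\neq j)$. This ring is reduced, with the
minimal primes $(x_j\,|\,j\neq i)$, $i\geq1$. The non-minimal prime
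$(x_1,x_2,\ldots)$ consists of zero-divisors, so it survives in $Q$. Hence $Q$ is
not von Neumann regular.

\medskip

{\bf Condition (U) is needed, and both bounds are sharp}. The following
construction is Quentel's \cite{Quentel}. We include it to keep track of
cardinalities.

\begin{proposition}\label{Sharp}
For each algebraically closed field $K$, there is a reduced commutative
$K$-algebra $R$ with $|R|=|K|$ such that $\CM$ is compact and $Q$ is not von
Neumann regular.
\end{proposition}

{\it Proof}. Call an algebra $A$ of functions $E\ra K$ {\em good} if its nowhere
vanishing members are constant. The algebra $A_0=K[x]$ on $E_0=K$ is good. Given
a good $A$, put $E'=E\times(K^2\setminus\{0\})^A$. For $a\in A$, let $u_a$ and
$v_a$ be the two coordinates of the factor indexed by $a$, multiplied by the
characteristic function of the zero set $Z(a)$. Let
$A'=A[u_a,v_a\,|\,a\in A]$.

(i) {\em $A'$ is good}. Let $F\in A'$ vanish nowhere. Write it as a polynomial
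over $A$ in $m$ pairs $u_a,v_a$, with constant term $F_0$. For $p\in E$, the
function $F(p,\cdot)$ is given by a polynomial on $K^{2m}$ whose zeros lie in
finitely many subspaces of codimension $2$. So this polynomial is the constant
$F_0(p)$. Hence $F=F_0\in A$, and $F$ is constant.

Iterate the construction, and let $R=\bigcup_{i\geq0}A_i$, viewed as an algebra
of functions on $\varprojlim E_i$. It is good and $|R|=|K|$. For each $a\in R$
there are $u,v\in R$ with
\begin{equation}\label{uv}
ua=va=0,\qquad Z(a)\cap Z(u)\cap Z(v)=\emptyset.
\end{equation}

(ii) {\em $Q$ is not von Neumann regular}. A non-constant element has a zero, so
it is a zero-divisor by (\ref{uv}). Thus $Q=R$. If $x=x^2y$ then $e=xy$ is an
idempotent other than $0$ and $1$. For $\lambda\in K\setminus\{0,1\}$, the
function $e-\lambda$ is then non-constant and vanishes nowhere, a contradiction.

(iii) {\em $\CM$ is compact}. Let $I$ be an ideal contained in no minimal prime.
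Suppose that the sets $Z(a)$, $a\in I$, all belong to an ultrafilter
$\mathcal{U}$. Then $\gp=\{a\,|\,Z(a)\in\mathcal{U}\}$ is a prime ideal
containing $I$. By (\ref{uv}), each of its elements is killed by an element
outside it. So $\gp$ is minimal, a contradiction. Hence finitely many elements of
$I$ have no common zero. The ideal they generate has zero annihilator, and so it
lies in no minimal prime. $\Box$

\medskip

This ring satisfies 2(a)--(c) of Theorem \ref{Main} but not statement 1. It has
$\dim_KR\leq|K|$, and $|\CM|\leq2^{\aleph_0}$ when $K$ is countable. So neither
strict inequality in Theorem \ref{Main} can be replaced by a weak one.

\end{document}
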